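\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\seek}{\mathsf{seek}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Connected Friends-and-Strangers Graphs of Nearly Factorial Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$-vertex graphs $X$ and $Y$, the friends-and-strangers graph $\FS(X,Y)$ records the $n!$ ways to place the vertices of $Y$ on the vertices of $X$. Two placements are adjacent when they differ by swapping two neighbors in $Y$ across an edge of $X$. Jeong proved that a component of such a graph can have diameter $e^{\Omega(n)}$. We show that there is an absolute constant $C$ such that, for every $n\ge C$, some $\FS(X,Y)$ is connected and has diameter at least $(n-C)!$. This is optimal up to a factor polynomial in $n$. It answers in the negative both Jeong's question of whether diameters are $e^{O(n)}$ and Defant and Kravitz's question of whether connected friends-and-strangers graphs have polynomial diameter. The latter answer disproves a conjecture of Akella and Li.
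\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Suppose that $n$ people occupy the vertices of a graph $X$, one to a vertex, and that a second graph $Y$ tells us which of them are friends. Two people may trade places only if they are friends and their vertices are adjacent. Even when every placement can be reached from every other, how many trades might it take?

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has a vertex for each bijection $\sigma\colon V(X)\to V(Y)$. It joins $\sigma$ to $\sigma\circ(a\ b)$ whenever $\{a,b\}\in E(X)$ and $\{\sigma(a),\sigma(b)\}\in E(Y)$.
\end{definition}

This model contains token swapping, where $Y$ is complete, and the generalized $15$-puzzles of Wilson \cite{Wilson}, where $Y$ is a star. Polynomial bounds on the diameters of components are known in many cases. They hold when one graph is a star \cite{KMS}, when one graph is a path or a cycle \cite{Jeong}, and under minimum degree conditions \cite{AL,Mawhinney}.

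Alon, Defant, and Kravitz \cite{ADK,DK} asked whether a polynomial bound always holds. Jeong \cite{Jeong} showed that it does not, by constructing components of diameter $e^{\Omega(n)}$. To our knowledge this is the largest lower bound in the literature. In related work, Yang and Zhang \cite{YZ} proved that it is PSPACE-complete to decide whether two placements lie in the same component.

\subsection{Main Results and Organization}

Let $\mathcal D(n)$ be the largest diameter of a component of $\FS(X,Y)$, over all $n$-vertex graphs $X$ and $Y$. Jeong's theorem leaves a gap between $e^{\Omega(n)}$ and the trivial bound $n!$. Moreover, the friends-and-strangers graphs in that construction are disconnected. Two questions therefore remained.

\begin{question}[{\cite[Subsection 5.2]{Jeong}, \cite[Question 6.1]{AL}}]\label{q:exp}
Is $\mathcal D(n)=e^{O(n)}$?
\end{question}

\begin{question}[{\cite[Subsection 7.3]{DK}, \cite[Subsection 5.3]{Jeong}}]\label{q:conn}
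Is the diameter of a connected friends-and-strangers graph bounded by a polynomial in $n$?
\end{question}

Akella and Li \cite{AL} conjectured a positive answer to Question \ref{q:conn}, and Mawhinney \cite{Mawhinney} recently recorded it as unknown whether a connected example can have exponential diameter. One construction settles both questions.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $n\ge C$, there exist $n$-vertex graphs $X$ and $Y$ for which $\FS(X,Y)$ is connected and
\[
\diam(\FS(X,Y))\ge (n-C)!.
\]
In particular, $n!/n^C\le\mathcal D(n)<n!$, so $\log \mathcal D(n)=n\log n-n+O(\log n)$.
\end{theorem}

The proof has three parts. In Section \ref{sec:conn}, we show how to make a friends-and-strangers graph connected by adding boundedly many vertices, while keeping a given large distance. This requires every component to contain a placement of a simple kind, which we call an alarm. In Section \ref{sec:counter}, we write a program of bounded size that runs through at least $(m-3)!$ orderings of $m$ objects and halts from every state. In Section \ref{sec:main}, we simulate the program on $m+O(1)$ vertices, so that halting and malformed placements both lead to alarms. We then deduce Theorem \ref{thm:main} and a consequence for mixing times. Section \ref{sec:open} lists some open questions.

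The proof is self-contained, but several ingredients have precedents. Rotating a cycle by sending one person around it appears in \cite{Wilson} and is the ``knob'' of \cite{Jeong}. Chains of swaps in which each person sets the next in motion appear in the gadgets of \cite{YZ}. The observation that reversing the steps of a deterministic computation creates no shortcuts is familiar from symmetric computation \cite{LP}. Our program is a restricted form of the classical enumeration of permutations by inversion tables \cite[Section 7.2.1.2]{Knuth}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $d$ denotes graph distance. Vertices of $X$ are \emph{positions}, vertices of $Y$ are \emph{tokens}, and vertices of $\FS(X,Y)$ are \emph{configurations}. If $\sigma(p)=t$, then $t$ is \emph{on} $p$ and $p$ \emph{holds} $t$. Adjacent tokens are \emph{friends}, and traversing an edge of $\FS(X,Y)$ is a \emph{swap}. The graphs we construct have only the edges that we specify.

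\section{Forcing Connectivity}\label{sec:conn}

\begin{theorem}\label{thm:closure}
For every $k\ge1$ there is a constant $c(k)$ with the following property. Let $X_0$ and $Y_0$ be $N$-vertex graphs, and let $P_j\subseteq V(X_0)$ and $T_j\subseteq V(Y_0)$ for $j\in[k]$. Suppose that every component of $\FS(X_0,Y_0)$ meets the set of \emph{alarms}
\[
\mathcal A=\{\sigma:\sigma(P_j)\cap T_j\ne\emptyset\text{ for some }j\in[k]\}.
\]
Then for every $n\ge N+c(k)$ there are $n$-vertex graphs $X$ and $Y$ such that $\FS(X,Y)$ is connected and has diameter at least $\max_\sigma d(\sigma,\mathcal A)$, where this distance is measured in $\FS(X_0,Y_0)$.
\end{theorem}

\begin{proof}
Put $K=k+2$, and set $P_j=V(X_0)$ and $T_j=\emptyset$ for $j\in\{K-1,K\}$. With $c(k)=\sum_{j=1}^K(K+j+1)$, we can choose integers
\[
K<n_1<\dots<n_K\qquad\text{with}\qquad \sum_{j=1}^K(n_j+1)=n-N.
\]
To form $X$, add to $X_0$ a position $c_j$ and a set $W_j$ of $n_j$ positions, for each $j\in[K]$. Make $W=\bigcup_jW_j$ a clique, and join each position of $W_j$ to $c_j$ and to all of $P_j$. Every position outside $W$ then has more than $K$ neighbors in $W$.

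To form $Y$, add to $Y_0$ a \emph{key} $u_j$ and a set $Z_j$ of $n_j$ tokens, for each $j\in[K]$. Join each token of $Z_j$ to all of $T_j$, and join $u_j$ to every other token of $Y$ outside $Z_j$. Call a configuration \emph{locked} if, for every $j$, the key $u_j$ is on $c_j$ and the tokens of $Z_j$ fill $W_j$.

\smallskip\noindent\textbf{Step 1: From an unlocked configuration, some key can reach $W$.}
Suppose that no key is on $W$ or can be swapped onto $W$. Then, for each $j$, all neighbors in $W$ of the position of $u_j$ hold tokens of $Z_j$. A position of $X_0$ has at least $n_{K-1}+n_K>n_j$ such neighbors. Hence $u_j$ is on some $c_i$ with $n_i\le n_j$, that is, with $i\le j$. The keys occupy distinct positions, so $i=j$ for every $j$ by induction. Thus the configuration is locked.

\smallskip\noindent\textbf{Step 2: If one key is on $W$, then all keys can be brought onto $W$.}
Suppose that $u_j$ is on $W$ and $u_i$ is on $p\notin W$. It suffices to give $p$ a neighbor in $W$ that holds neither a key nor a token of $Z_i$, since $u_i$ can then swap onto that neighbor. If there is none, then some neighbor of $p$ in $W$ holds a token $z\in Z_i$, because $p$ has more than $K$ such neighbors. Since $K\ge3$, we have $|W|>K+n_i+n_j$. So some token $t$ on $W$ is neither a key nor in $Z_i\cup Z_j$. The key $u_j$ is a friend of both $z$ and $t$, and three swaps inside the clique $W$ exchange $z$ with $t$.

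\smallskip\noindent\textbf{Step 3: The configurations with all keys on $W$ lie in one component.}
In such a configuration, the tokens on $W$ induce a connected subgraph of $Y$. They can therefore be permuted arbitrarily within the clique $W$. Let $t$ be on $p\notin W$, and let $t'$ be a non-key on $W$. Each of $t$ and $t'$ is a friend of all keys but at most one, so some key $u$ is a friend of both. Put $u$ and $t'$ on two neighbors of $p$ in $W$, and swap $u$ first with $t$ and then with $t'$. Now $t'$ is on $p$, while $t$ and all the keys are on $W$. Such exchanges let us fill the positions outside $W$ with prescribed non-keys, one at a time. We finish by permuting the tokens on $W$.

\smallskip\noindent\textbf{Step 4: Locked configurations.}
A locked configuration restricts to a configuration $\sigma$ of $\FS(X_0,Y_0)$. Its available swaps are those of $\sigma$, together with swaps between a token of $Z_j$ on $W_j$ and a token of $T_j$ on $P_j$. A swap of the second kind exists exactly when $\sigma\in\mathcal A$, and it produces an unlocked configuration. By hypothesis, every locked configuration can thus be unlocked, so Steps 1--3 show that $\FS(X,Y)$ is connected. Unlocking takes more than $d(\sigma,\mathcal A)$ swaps, which gives the bound on the diameter.
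\end{proof}

\section{A Permutation Counter}\label{sec:counter}

In this section and the next, $m\ge7$ is odd, and ``bounded'' means bounded independently of $m$.

\subsection{Arrangements and Programs}

The \emph{data tokens} are the $m$ \emph{numbers} in $\mathbb Z/m\mathbb Z$ and two \emph{markers} $\#$ and $\$$. The \emph{data positions} are, in cyclic order,
\[
L,\ H,\ R,\ s_1,\ \dots,\ s_{m-1},
\]
and $L,H,R$ are the \emph{registers}. An \emph{arrangement} is a bijection $\pi$ from data positions to data tokens. It spells a circular word. We use three operations on arrangements:
\begin{itemize}
\item $\alpha$ rotates the tokens on all $m+2$ positions by one step;
\item $\beta$ rotates the tokens on the $m+1$ positions other than $H$ by one step;
\item $\gamma$ adds $1$ to every number.
\end{itemize}
Thus $\alpha$ preserves the circular word, while $\beta$ carries the token on $H$ to another place in the word.

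Two numbers \emph{clash} if they differ by $\pm2$ modulo $m$, and markers clash with nothing. In Section \ref{sec:main}, adjacent clashing numbers may swap of their own accord, so we need to keep them apart. An arrangement is \emph{$\alpha$-safe} if no two cyclically consecutive tokens clash. It is \emph{$\beta$-safe} if this holds once the position $H$ is omitted. It is \emph{quiet} if the tokens on $s_i$ and $s_{i+1}$ do not clash for any $i$.

Either kind of safety implies quietness. All three properties are invariant under $\gamma$, and $g$-safety is invariant under $g$ for $g\in\{\alpha,\beta\}$. Also,
\begin{equation}\label{eq:agree}
\text{if no two of the tokens on $L,H,R$ clash, then $\alpha$-safety and $\beta$-safety are equivalent.}
\end{equation}

A \emph{program} is a finite set $Q$ of instructions. One is $\halt$, and each of the others has one of two forms.
\begin{itemize}
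\item A \emph{test} $(r,S)$ goes to one of two specified instructions, according to whether the register $r$ holds a token of the set $S$.
\item A \emph{seek}, written $\seek(g,r,x)$, replaces $\pi$ by the arrangement in its $g$-orbit that has $x$ on the register $r$, and goes to a specified instruction. If there is no such arrangement, it leaves $\pi$ unchanged and goes to $\halt$.
\end{itemize}
No instruction goes to itself. We require $r\ne H$ when $g=\beta$, and $x=0$ when $g=\gamma$. The arrangement sought is then unique if it exists. An $\alpha$-seek never fails, a $\beta$-seek fails exactly when $H$ holds $x$, and a $\gamma$-seek fails exactly when $r$ holds a marker.

A \emph{state} is a pair $(q,\pi)$ with $q\in Q$, and it is \emph{halting} if $q=\halt$. Every other state has a unique successor, and taking successors repeatedly gives its \emph{run}. A state $(q,\pi)$ is \emph{safe} if $\pi$ is quiet and, whenever $q$ is a $g$-seek with $g\in\{\alpha,\beta\}$, also $g$-safe.

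Since swaps are reversible, we need an undirected version of a program. We list its \emph{transitions}, which are quadruples $(q,q',r,S)$, as follows.
\begin{itemize}
\item A test $q=(r,S)$ has one transition with the set $S$ and one with its complement. In each, $q'$ is the corresponding next instruction.
\item A seek $q=\seek(g,r,x)$ with next instruction $q'$ has the transition $(q,q',r,\{x\})$. It also has $(q,\halt,H,\{x\})$ if $g=\beta$, and $(q,\halt,r,\{\#,\$\})$ if $g=\gamma$.
\end{itemize}

\begin{definition}
The \emph{state graph} $\mathcal G$ is the undirected graph on the states with two kinds of edges. A \emph{turn} joins $(q,\pi)$ to $(q,\pi')$ if $q$ is a $g$-seek and $\pi,\pi'$ are distinct members of one $g$-orbit. A \emph{jump} joins $(q,\pi)$ to $(q',\pi)$ if there is a transition $(q,q',r,S)$ with $\pi(r)\in S$.
\end{definition}

Every jump joins a state to its successor. Conversely, every non-halting state reaches its successor by at most one turn followed by a jump.

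\begin{proposition}\label{prop:counter}
There is a program, whose numbers of instructions and transitions do not depend on $m$, with the following properties.
\begin{enumerate}
\item The run of every state reaches a halting state.
\item For some state $\xi_0$, every state within distance $(m-3)!$ of $\xi_0$ in $\mathcal G$ is safe and not halting.
\end{enumerate}
\end{proposition}

\subsection{The Program}

We use three subroutines.
\begin{itemize}
\item $\zero(r)$ is $\seek(\gamma,r,0)$. It halts if $r$ holds a marker.
\item \emph{Advance} is $\zero(R)$ followed by $\seek(\beta,L,0)$. It moves the token on $H$ past the next letter of the circular word if that letter is a number, and halts otherwise.
\item \emph{Check} considers each of the three pairs $r,r'$ of registers. It tests whether $r$ holds a number, and if so it performs $\zero(r)$ and tests whether $r'$ holds $\pm2$. The check \emph{passes} if no two of the tokens on $L,H,R$ clash, and \emph{fails} otherwise.
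\end{itemize}

Write the circular word as $\#\,\bu\,\$\,\bw$, where $\bu$ and $\bw$ are words of numbers. We regard $\bu$ as a stack with its top at the right end. The program has five lines, and each line continues to the next unless stated otherwise.
\begin{enumerate}
\item[\textbf{1.}] Do $\seek(\alpha,R,\$)$, $\zero(H)$, and $\seek(\alpha,H,-1)$. Check, and halt if the check fails.
\item[\textbf{2.}] If $R$ holds $\#$, go to line 3. Otherwise advance and check. Go to line 4 if the check passes, and repeat line 2 if it fails.
\item[\textbf{3.}] If $L$ holds $\$$, halt. Otherwise do $\seek(\beta,R,\$)$ and check. Go to line 1 if the check passes, and halt if it fails.
\item[\textbf{4.}] Do $\seek(\alpha,R,\$)$ and $\zero(H)$. If $L$ holds $\#$, go to line 1. Otherwise check, halting if the check fails, and then do $\seek(\beta,L,\$)$.
\item[\textbf{5.}] Check, and go to line 4 if the check passes. Otherwise advance and repeat line 5.
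\end{enumerate}

In words, line 1 picks up the number that is one less than the top of the stack. Line 2 carries it to the right in search of a place where the check passes. If it reaches the end of $\bw$ first, line 3 pushes it onto the stack. Line 4 moves the top of the stack to the front of $\bw$, unless the stack has only one entry, and line 5 carries it to the first place where the check passes. Lines 1 and 4 halt if the stack is empty.

Inspecting the five lines gives the following property.
\begin{equation}\label{eq:switch}
\parbox{0.85\textwidth}{Among the $\alpha$-seeks and $\beta$-seeks executed in any run, two consecutive ones of different types are separated by a check that passes.}
\end{equation}

\subsection{Proof of Proposition \ref{prop:counter}}

A \emph{round start} is a state at the beginning of line 1 with $|\bu|=1$. A \emph{round} is the part of its run up to the next passage from line 4 to line 1, or up to halting. During a round we name the numbers $1,\dots,m$ by their differences from the bottom of the stack, which is named $m$. These names are unaffected by $\gamma$.

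At a round start, $\bw$ is an ordering of $[m-1]$. Let $e_i$ be the number of letters smaller than $i$ that lie to the left of $i$ in $\bw$. We order the words $\bw$ lexicographically by $(e_1,\dots,e_{m-1})$.

\begin{lemma}\label{lem:halts}
Every run halts.
\end{lemma}

\begin{proof}
Suppose that some run does not. Each repetition of line 2 or line 5 moves the token on $H$ past a number, and never past a marker. At least one marker is not on $H$, so neither line is repeated indefinitely. The run therefore arrives infinitely often at the beginning of line 1 or line 4.

Suppose that it goes from line 1 back to line 1 by way of line 3. The number picked up then reached $\#$ without passing $\$$, so it has moved from $\bw$ to $\bu$. If the run goes from line 4 back to line 4 by way of line 5, then a number has moved from $\bu$ to $\bw$. Neither can happen indefinitely in succession. Hence the run passes from line 4 to line 1 infinitely often, and each such passage gives a round start.

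In a round that does not halt, lines 1--3 push $m-1,m-2,\dots,i+1$ onto the stack, and then move some number $i$ strictly to the right among the smaller numbers. Here $i\ge2$, since line 3 halts rather than push the last letter of $\bw$. Lines 4 and 5 then return $i+1,\dots,m-1$ to $\bw$. The round fixes $e_1,\dots,e_{i-1}$ and increases $e_i$. So $\bw$ increases in every round, which is impossible.
\end{proof}

\begin{lemma}\label{lem:long}
There is a state $\xi_0$ whose run reaches, after at least $(m-3)!$ steps, a round start $\xi_*$ with an $\alpha$-safe arrangement.
\end{lemma}

\begin{proof}
Build an ordering of $[m-1]$ by inserting $1,2,\dots,m-1$ in turn, so that $i$ is inserted into one of $i$ gaps. Call a gap \emph{available} if $i$ clashes with neither of the letters bordering it. Call an ordering \emph{admissible} if every insertion uses an available gap. In an admissible ordering, no subword formed by $1,\dots,i$ has adjacent clashing letters.

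The numbers $1$ and $2$ clash with no smaller number. A number $i$ with $3\le i\le m-2$ clashes with exactly one smaller number, and $m-1$ clashes with two. So there is always an available gap, and the number of admissible orderings is at least
\[
2\cdot\prod_{i=3}^{m-2}(i-2)\cdot(m-5)=2(m-5)(m-4)!\ge(m-3)!.
\]

Consider a round that starts with an admissible $\bw$. When line 1 picks up $i$, the current word is the subword formed by $1,\dots,i$. The neighbors of $i$ are consecutive in the subword formed by $1,\dots,i-1$, unless one is a marker. Hence the check in line 1 passes. The checks in lines 3 and 4 pass because the registers hold $i+1$, $i$, and $\$$ for some $i$. The checks in lines 2 and 5 pass exactly at available gaps.

The round therefore finds the largest $i$ that has an available gap further to its right, and moves $i$ to the next such gap. It then inserts each of $i+1,\dots,m-1$ into its first available gap. The result is the next admissible ordering, provided that there is one.

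Let $\xi_0$ be a round start with the first admissible ordering, and let $\xi_*$ be the round start in its run with the last. The word $\#\,m\,\$\,\bw$ of $\xi_*$ is $\alpha$-safe. Every round before $\xi_*$ takes at least three steps, and $3((m-3)!-1)\ge(m-3)!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Part (1) is Lemma \ref{lem:halts}. For part (2), let $J$ be the set of states whose runs pass through $\xi_*$. For $\xi\in J$, let $\ell(\xi)$ be the number of steps from $\xi$ to $\xi_*$. This is well defined because a run that halts repeats no state. No state of $J$ is halting.

Let $\xi\in J$ with $\ell(\xi)\ge1$. A state joined to $\xi$ by a turn has the same successor as $\xi$. A state joined to $\xi$ by a jump either is the successor of $\xi$ or has $\xi$ as its successor. So every neighbor $\xi'$ of $\xi$ lies in $J$ and satisfies $\ell(\xi')\ge\ell(\xi)-1$. Since $\ell(\xi_0)\ge(m-3)!$, all states within distance $(m-3)!$ of $\xi_0$ lie in $J$.

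It remains to show that every $\xi\in J$ is safe. Follow its run up to $\xi_*$, and let $\eta_1,\dots,\eta_t=\xi_*$ be the states whose instructions are $\alpha$-seeks or $\beta$-seeks. The state $\eta_t$ is safe. Suppose that $\eta_{i+1}$ is safe, and let $\eta_i$ be a $g$-seek. The arrangement produced by $\eta_i$ differs from that of $\eta_{i+1}$ by a power of $\gamma$. It is therefore $g$-safe: this is immediate if the two seeks have the same type, and follows from \eqref{eq:agree} and \eqref{eq:switch} otherwise. As $g$-safety is invariant under $g$, the state $\eta_i$ is safe.

By induction, $\eta_1$ is safe. If $\xi\ne\eta_1$, then its arrangement differs from that of $\eta_1$ by a power of $\gamma$. It is thus quiet, which is all that the safety of $\xi$ requires.
\end{proof}

\section{Proof of Main Result}\label{sec:main}

\subsection{The Graphs \texorpdfstring{$X_m$}{Xm} and \texorpdfstring{$Y_m$}{Ym}}

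Fix the program of Proposition \ref{prop:counter}. We construct graphs $X_m$ and $Y_m$ that simulate its state graph.

\subsubsection*{The two zones}
The \emph{data zone} consists of the data positions and data tokens. We join its positions $s_1,\dots,s_{m-1}$ in a path, and we join its numbers in the path
\[
0,\ 2,\ 4,\ \dots,\ m-1,\ 1,\ 3,\ \dots,\ m-2.
\]
Numbers that are friends clash, so a quiet arrangement admits no swap.

The \emph{control zone} has a position $z_q$ for each $q\in Q$ and has $|Q|$ tokens, one of which is the \emph{baton} $b$. It has no edges. The positions and tokens of the two zones are called \emph{public}.

\subsubsection*{Devices}
A \emph{device} attaches to one zone some new positions, called \emph{ports}, and one new token for each port, called its \emph{mover}. It comes with a set $A$ of positions and a set $B$ of tokens of that zone. There are two kinds.
\begin{itemize}
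\item A \emph{rotation device} has as $A$ one of the cyclic sequences
\[
(L,H,R,s_1,\dots,s_{m-1}),\qquad (L,R,s_1,\dots,s_{m-1}),\qquad (z_q,z_{q'}).
\]
We call these the \emph{$\alpha$-device}, the \emph{$\beta$-device}, and an \emph{exchange device}. In each gap of the sequence not already spanned by an edge, insert a port adjacent to the two positions on either side. This forms an induced cycle with $4$, $3$, or $2$ ports, respectively. The movers are friends with each other and with all tokens of the zone. The set $B$ consists of all tokens of the zone.
\item The \emph{$\gamma$-device} has one port, adjacent to all data positions. Its mover is a friend of $0$ and $m-2$. Here $A$ is the set of data positions and $B$ is the set of numbers.
\end{itemize}

The \emph{puzzle} of a device is the friends-and-strangers graph of its zone together with its ports and movers. A configuration of the puzzle is \emph{proper} if every mover is on a port or on $A$, and every port holds a mover or a token of $B$. Swaps preserve properness. A configuration is \emph{resting} if every mover is on its own port. Two resting configurations are \emph{related} if they differ by a rotation of the tokens on $A$ or, for the $\gamma$-device, by a power of $\gamma$.

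\begin{lemma}\label{lem:device}
The following hold in the puzzle of a device.
\begin{enumerate}
\item Every proper configuration is connected to a resting one.
\item Related resting configurations are connected.
\item Let $\rho$ be a resting configuration. Assume that $\rho$ is $\alpha$-safe, $\beta$-safe, or quiet if the device is the $\alpha$-, $\beta$-, or $\gamma$-device, respectively. Then every resting configuration connected to $\rho$ is related to $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rotation device, all swaps take place on its cycle. We claim that two placements of the same tokens on the cycle, including all the movers, are connected if their non-movers have the same cyclic order. Fix a non-mover $t$. We can move $t$ one step in either direction by bringing a mover next to it on that side and swapping the two. So we can put $t$ in its desired position. The rest of the cycle is a path on which the non-movers are in the right order, and the movers can be slid to any positions of this path. This proves the claim, and with it (1) and (2).

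Under the hypothesis of (3), no two non-movers that are consecutive in the cyclic order are friends. Every swap thus involves a mover and preserves that order, which proves (3).

For the $\gamma$-device, the numbers and the mover form a cycle of friends. In a proper configuration the port holds a token of this cycle. That token can swap with either of its two friends, wherever they are. Continuing in one direction brings the mover to the port, which gives (1). A full lap from a resting configuration adds $2$ or $-2$ to every number. This gives (2), since $m$ is odd.

For (3), consider the $m$ data positions that do not hold markers. Order them cyclically according to where their tokens lie in the cycle of friends. Swaps through the port preserve this order. A swap across $\{s_i,s_{i+1}\}$ would require these two positions to be consecutive in the order, and the quietness of $\rho$ excludes this. So the order never changes, and it determines a resting configuration up to a power of $\gamma$.
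\end{proof}

\subsubsection*{Rules}
A \emph{rule} consists of a \emph{condition} $(r,S)$ and its own copy of a device. We take
\begin{itemize}
\item for each $g$-seek $q$, a rule with condition $(z_q,\{b\})$ and a $g$-device;
\item for each transition $(q,q',r,S)$, a rule with condition $(r,S)$ and an exchange device for $(z_q,z_{q'})$.
\end{itemize}
In each rule, the position $r$ has no public neighbor. Moreover, $r$ and $S$ belong to one zone, the \emph{tested zone}, while the device is attached to the other.

We now arrange that a device can operate only when its condition holds, and that only one device can operate at a time. Add a position $p_0$ and a token $\mu$, shared by all rules. All other new vertices belong to a single rule, which we omit from the notation.

For a given rule, denote the ports by $v_2,\dots,v_h$ and their movers by $x_2,\dots,x_h$, and put $v_1=r$. Add positions $p_i,p_i'$ for $i\in[h]$, and add tokens $x_1$, $f_1,\dots,f_h$, and $y_2,\dots,y_h$. Define the disjoint sets
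\[
U_0=\{\mu\},\qquad U_1=S,\qquad U_i=\{y_i\}\quad(2\le i\le h).
\]
For each $i\in[h]$, add the following edges:
\begin{itemize}
\item join $p_i$ to $p_{i-1}$, $p_i'$, and $v_i$;
\item join $f_i$ to every token of $U_{i-1}$;
\item join $x_i$ to every token of $U_{i-1}\cup U_i$.
\end{itemize}
We refer to the vertices with index $i$ as \emph{block $i$} of the rule. This completes $X_m$ and $Y_m$. Each has $m+c_0$ vertices, where $c_0$ does not depend on $m$.

\subsection{Regular Configurations}

Block $i$ is \emph{in place} if $f_i$ is on $p_i$, $x_i$ is on $p_i'$, and, when $i\ge2$, $y_i$ is on $v_i$. A configuration is \emph{idle} if $\mu$ is on $p_0$, all blocks of all rules are in place, and each zone holds its own tokens. An idle configuration \emph{represents} the state $(q,\pi)$ if the baton is on $z_q$ and the data zone has arrangement $\pi$.

Starting from an idle configuration, the \emph{opening sequence} of a rule makes three swaps for each of $i=1,\dots,h$ in turn. Put $t_0=\mu$, let $t_1$ be the token on $r$, and put $t_i=y_i$ for $i\ge2$. The three swaps of block $i$ act as follows.
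\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
 & p_{i-1}&p_i&p_i'&v_i\\ \hline
\text{before}&t_{i-1}&f_i&x_i&t_i\\
\text{after the first swap}&f_i&t_{i-1}&x_i&t_i\\
\text{after the second swap}&f_i&x_i&t_{i-1}&t_i\\
\text{after the third swap}&f_i&t_i&t_{i-1}&x_i
\end{array}
\end{equation}
The third swap of block $1$ is possible exactly when $t_1\in S$, that is, when the condition of the rule holds. In that case all later swaps are possible too.

For $i\ge2$, the port $v_i$ is \emph{open} after the third swap of block $i$, and \emph{shut} before it. The \emph{shadow} of a configuration is the configuration of the rule's puzzle obtained as follows. Keep the tokens in the device's zone and on its open ports, and put on each shut port its own mover.

\begin{definition}
A configuration is \emph{regular} if it can be obtained from an idle one in two stages. First perform a possibly empty initial segment of the opening sequence of one rule. Then permute the tokens in the device's zone and on its open ports, in any way that leaves the shadow proper.
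\end{definition}

\begin{lemma}\label{lem:regular}
Every swap from a regular configuration is of one of the following kinds, and gives a regular configuration.
\begin{enumerate}
\item It performs the next swap of the opening sequence in progress, or undoes the last. From an idle configuration, it may be the first swap of any rule.
\item It takes place between two positions, each of which is public or an open port.
\end{enumerate}
\end{lemma}

\begin{proof}
A shut port $v_i$ holds $y_i$. The friends of $y_i$ are among $x_i$, $x_{i+1}$, and $f_{i+1}$, and none of these is then on a public position. So no swap joins a shut port to a public position. Every other edge not covered by (2) has an end $p_i$ with $i\ge1$.

First consider a swap involving $f_i$, whose only friends are the tokens of $U_{i-1}$. Suppose that $f_i$ is on $p_i$. Then $p_i'$ holds $x_i$, the position $p_{i+1}$ (if it exists) holds $f_{i+1}$, and $v_i$ holds $y_i$ or, for $i=1$, a token other than $\mu$. The swap must therefore use $\{p_{i-1},p_i\}$. By \eqref{eq:table}, it is the next swap of the opening sequence.

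Suppose instead that $f_i$ is on $p_{i-1}$. If $i\ge2$, then $p_{i-2}$ holds $f_{i-1}$ and $p_{i-1}'$ holds $t_{i-2}$. Also $v_{i-1}$ holds $x_1$ if $i=2$, and holds a mover or a public token if $i\ge3$. None of these tokens is in $U_{i-1}$. If $i=1$, then the positions $p_1$ of the other rules hold their own tokens $f_1$. So the swap again uses $\{p_{i-1},p_i\}$, and it undoes the last swap.

In an idle configuration, every $p_i$ with $i\ge1$ holds $f_i$, and we are done. Otherwise, among all positions $p_i$ of all rules, only one fails to hold one of the tokens $f$. It is $p_j$, where $j$ is the block of the last swap performed. It remains to examine the edges $\{p_j,p_j'\}$ and $\{p_j,v_j\}$ in the last three rows of \eqref{eq:table}.
\begin{itemize}
\item After the first swap, $\{p_j,p_j'\}$ gives the next swap, and $t_{j-1}$ is not a friend of the token $t_j$ on $v_j$.
\item After the second swap, the two edges give only the last swap and the next one.
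\item After the third swap, $t_j$ is not a friend of the token $t_{j-1}$ on $p_j'$. The only friend of $t_j$ that can be on $v_j$ is $x_j$, and swapping with it undoes the last swap.
\end{itemize}

Swaps of kind (1) preserve regularity and do not change the shadow. A swap of kind (2) either acts on the shadow as a swap of the puzzle, or takes place in the tested zone away from $r$. Both preserve regularity.
\end{proof}

\subsection{Alarms}

We give each token a set of \emph{permitted} positions. Positions with an index larger than $h$ are to be ignored.
\[
\begin{array}{l|l}
\text{token}&\text{permitted positions}\\ \hline
\mu& p_0,\text{ and }p_1,\ p_1'\text{ of every rule}\\
f_i& p_{i-1},\ p_i\\
y_i& v_i,\ p_i,\ p_{i+1},\ p_{i+1}'\\
x_1& p_1',\ p_1,\ v_1\\
x_i\ (i\ge2)& p_i',\ p_i,\text{ the ports of its device, and the set $A$ of its device}\\
\text{public }t&\text{its zone, the ports of every device with }t\in B,\\
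&\quad\text{and }p_1,\ p_2,\ p_2'\text{ of every rule with }t\in S
\end{array}
\]
In a regular configuration every token is on a permitted position. Note that $p_i'$ is permitted only for $x_i$ and the tokens of $U_{i-1}$. For $i\ge1$, the position $p_i$ is permitted only for $f_i$, $f_{i+1}$, $x_i$, and the tokens of $U_{i-1}\cup U_i$.

Let $\mathcal A$ be the set of configurations in which some token is not on a permitted position, or the baton is on $z_{\halt}$. The number of rules is bounded, so the tokens fall into boundedly many classes according to their sets of permitted positions. Hence $\mathcal A$ has the form required by Theorem \ref{thm:closure}, with a value of $k$ that does not depend on $m$. (We add empty sets $P_j,T_j$ if necessary.)

\begin{proposition}\label{prop:every}
Every component of $\FS(X_m,Y_m)$ meets $\mathcal A$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ lies in a component with no alarm. Then every token is on a permitted position, both in $\sigma$ and after any swap. We first show that $\sigma$ is regular.

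Call block $i$ of a rule \emph{started} if $f_i$ is on $p_{i-1}$. If block $i\ge2$ is started, then $f_{i-1}$ is not on $p_{i-1}$, so block $i-1$ is started. Only one token is on $p_0$. The started blocks are therefore the blocks $1,\dots,j$ of a single rule, for some $j\ge0$.

In a block that is not started, $f_i$ is on $p_i$. If $p_i'$ held a token of $U_{i-1}$, a swap would put $f_i$ on $p_i'$, which is not permitted. So $x_i$ is on $p_i'$. The same holds for block $i+1$, if it exists. For $i\ge2$, this leaves only $v_i$ for $y_i$. Thus every block that is not started is in place. If $j=0$, it follows that $\sigma$ is idle.

Now let $j\ge1$, so that $f_1,\dots,f_j$ are on $p_0,\dots,p_{j-1}$. We claim that, for each $i\in[j]$, exactly one token $t_{i-1}\in U_{i-1}$ lies on $\{p_i,p_i'\}$.
\begin{itemize}
\item For $i=1$, all other permitted positions of $\mu$ are occupied.
\item For $i=2$, the position $p_1$ holds $f_2$. So $\mu$ is on $p_1'$, which forces $x_1$ onto $v_1$. The other rules are in place, and this rule's movers are not permitted in its tested zone. Hence $x_1$ is the only foreign token in that zone, and exactly one token of the zone lies outside it. That token can only be a member of $S$ on $p_2$ or $p_2'$.
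\item For $i\ge3$, the position $p_{i-1}$ holds $f_i$. If $y_{i-1}$ were on $v_{i-1}$, a swap would put $f_i$ on $v_{i-1}$, which is not permitted. So $y_{i-1}$ is on $p_i$ or $p_i'$.
\end{itemize}

For $i<j$, it follows that $t_{i-1}$ is on $p_i'$. For $i=j$ there are two cases. If $t_{j-1}$ is on $p_j$, then $x_j$ is on $p_j'$. If $t_{j-1}$ is on $p_j'$, then $p_j$ holds $x_j$ or a token of $U_j$. These possibilities match the last three rows of \eqref{eq:table}. In the first two of those rows, if $j\ge2$, then $y_j$ must be on $v_j$. In the last row, if $j=1$, then $x_1$ must be on $v_1$. The restrictions on the remaining tokens say that the tested zone is otherwise filled by its own tokens and that the shadow is proper. So $\sigma$ is regular.

Next we reach an idle configuration. If at most two swaps of the opening sequence have been made, undo them. Otherwise, complete the opening sequence, return the movers to their ports by Lemma \ref{lem:device}(1), and undo the whole sequence.

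From an idle configuration we can follow any edge of $\mathcal G$ at the state it represents. Indeed, the condition of the corresponding rule holds, so we can perform its opening sequence, apply Lemma \ref{lem:device}(2), and undo the sequence. By Proposition \ref{prop:counter}(1), we can therefore reach an idle configuration with the baton on $z_{\halt}$. This is an alarm, a contradiction.
\end{proof}

\begin{proposition}\label{prop:far}
If an idle configuration $\sigma_0$ represents the state $\xi_0$ of Proposition \ref{prop:counter}, then $d(\sigma_0,\mathcal A)>(m-3)!$.
\end{proposition}

\begin{proof}
An \emph{excursion} is a nonempty sequence of swaps that starts at an idle configuration and meets no idle configuration again, except possibly at its end. Consider an excursion whose start represents a safe, non-halting state $\xi$. We claim the following.
\begin{enumerate}
\item If it ends at an idle configuration, then that configuration represents $\xi$ or a neighbor of $\xi$ in $\mathcal G$.
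\item If it meets $\mathcal A$, then $\xi$ has a halting neighbor in $\mathcal G$.
\end{enumerate}

By Lemma \ref{lem:regular}, all its configurations are regular. It can thus meet $\mathcal A$ only by putting the baton on $z_{\halt}$. Since the arrangement of $\xi$ is quiet, the first swap starts some rule, and no swap inside the tested zone is ever available. If the condition of the rule fails at the start, then no port opens and neither zone changes.

Suppose that the condition holds. The shadow starts at a resting configuration and changes only by swaps of the puzzle. It is resting again if the excursion ends at an idle configuration. There are two kinds of rule to consider.

If the rule belongs to a $g$-seek $q$, then $q$ is the instruction of $\xi$, and the baton never visits another position of the control zone. The safety of $\xi$ supplies the hypothesis of Lemma \ref{lem:device}(3). So an idle end represents $\xi$ or a state joined to $\xi$ by a turn.

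If the rule belongs to a transition $(q,q',r,S)$, then the arrangement is unchanged at an idle end. The baton can move only if it starts on $z_q$ or $z_{q'}$, and the only other control position it can visit is the other of these two. As the condition holds, the corresponding state is joined to $\xi$ by a jump. This proves both claims.

Now suppose that a sequence of at most $(m-3)!$ swaps from $\sigma_0$ ends in $\mathcal A$. It is nonempty because $\xi_0$ is not halting, so it splits into at most $(m-3)!$ excursions. By (1), Proposition \ref{prop:counter}(2), and induction, each excursion starts at a safe, non-halting state at distance less than $(m-3)!$ from $\xi_0$. By (2), some halting state lies within distance $(m-3)!$ of $\xi_0$. This contradicts Proposition \ref{prop:counter}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Recall that $X_m$ and $Y_m$ have $m+c_0$ vertices and that $\mathcal A$ is given by $k$ pairs $(P_j,T_j)$, where $c_0$ and $k$ are absolute constants. Set $C=c_0+c(k)+4$.

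For $n\ge C+3$, let $m$ be the largest odd integer that is at most $n-c_0-c(k)$. Then $m\ge7$ and $m-3\ge n-C$. By Proposition \ref{prop:every}, Theorem \ref{thm:closure} applies to $X_m$, $Y_m$, and $\mathcal A$. It gives $n$-vertex graphs $X$ and $Y$ with $\FS(X,Y)$ connected. By Proposition \ref{prop:far}, the diameter is at least $(m-3)!\ge(n-C)!$.

For $C\le n\le C+2$, take $X=Y=K_n$, which gives diameter $n-1\ge2\ge(n-C)!$. The bounds on $\mathcal D(n)$ follow from $(n-C)!\ge n!/n^C$ and Stirling's formula.
\end{proof}

Jeong \cite{Jeong} deduced that the lazy random walk on a component of $\FS(X,Y)$ can have mixing time $e^{\Omega(n)}$. We obtain a larger bound for a walk that is irreducible on all $n!$ configurations. Here the mixing time is the least time at which the walk, from every start, is within total variation distance $1/4$ of stationarity.

\begin{corollary}
For every $n\ge C$, there are $n$-vertex graphs $X$ and $Y$ such that the lazy random walk on $\FS(X,Y)$ is irreducible and has mixing time at least $(n-C)!/2$.
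\end{corollary}

\begin{proof}
Take $X$ and $Y$ from Theorem \ref{thm:main}, and start walks at two configurations at distance at least $(n-C)!$. Before time $(n-C)!/2$, their distributions have disjoint supports. One of them is therefore at total variation distance at least $1/2$ from stationarity.
\end{proof}

\section{Open Questions and Future Directions}\label{sec:open}

\subsection{The Polynomial Factor}

Theorem \ref{thm:main} determines $\mathcal D(n)$ up to a polynomial factor, but it does not identify that factor. Our constant $C$ is large, and we have not tried to reduce it. Some polynomial loss is built into our method, since the simulation confines a bounded set of tokens to a bounded set of positions. We do not know whether such a loss is necessary.

\begin{question}
Is $\mathcal D(n)=o(n!)$? Is there a constant $c>0$ such that $\mathcal D(n)=O(n!/n^c)$?
\end{question}

\subsection{Restricted Graphs}

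Our graphs $X$ and $Y$ have $O(n)$ edges each, but both have vertices of degree $n-O(1)$. The construction also relies on cycles in both graphs, so it does not address the question of Akella and Li \cite{AL} about the case in which one graph is a tree. It is natural to ask about bounded degrees as well.

\begin{question}
How large can the diameter of a connected graph $\FS(X,Y)$ be if $X$ has bounded maximum degree?
\end{question}

\end{document}
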